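\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\BB{\mathcal{B}}
\def\ga{\mathfrak{a}}
\def\gG{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Sparse normal forms for the marginals of entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a lower order term, how many separable states must be superposed to reproduce the one-body density matrices of an arbitrary pure state. For $k$ particles with $n$ levels, $k(n-1)+1$ terms always suffice. This is optimal within $1$ for qubits, and within $9\sqrt n$ for all $k\geq 3$ and $n\geq 12$. For fermions in $n$ orbitals, $n$ Slater determinants suffice, and $n-3\sqrt n$ may be needed. The upper bounds come from a Carath\'eodory theorem for all representations of connected reductive groups: every value of the moment map is attained on the orbit of a sum of weight vectors with affinely independent weights. This gives normal forms with coefficients $0$ and $1$ for all Kirwan--Ness families of entangled states, in every format. It also places the one-body marginal problem in $\mathrm{NP}\cap\mathrm{coNP}$ when the number of particles is part of the input.
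\end{abstract}

\section{Introduction}

Consider $k$ particles with state space $\HH=\CC^{n_1}\otimes\dots\otimes\CC^{n_k}$. The SLOCC classes are the orbits of $G=GL_{n_1}\times\dots\times GL_{n_k}$ in $\PP(\HH)$. The separable states form the Segre variety
\[X=\PP^{n_1-1}\times\dots\times\PP^{n_k-1},\qquad \dim X=\sum_{i=1}^k(n_i-1).\]
The rank of a state is the least number of separable states of which it is a superposition. The secant variety $\sigma_r(X)$ is the closure of the set of states of rank at most $r$.

Holweck, Luque and Thibon \cite{HLT} built all the orbit closures of the $2\times2\times n$ and $2\times3\times3$ systems from $X$ by joins and tangents, and separated them by covariants. Each of their classes is represented by a short sum of basis states with coefficients $1$. They close with two questions. What do secant varieties say about systems with infinitely many orbits? And how are these varieties related to the vanishing of covariants?

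With infinitely many orbits, a finite classification is still provided by the \emph{marginals} of a state, that is, its one-body reduced density matrices $\rho_1,\dots,\rho_k$. Their spectra, taken over an orbit closure, fill a polytope. This polytope records asymptotically which types of covariants do not vanish on the orbit \cite{Ness,Brion,WDGC}. The polytope of the whole space is the solution of the one-body quantum marginal problem \cite{Kly}. The questions above then take a precise form: \emph{which states, and of what rank, are needed to realize all possible marginals?}

Moment images of secant varieties were studied in \cite{HMT}, and inner approximations by doubly excited states in \cite{MT}. B\"urgisser and Ikenmeyer \cite{BI} asked for the polytopes of the secant varieties of tripartite systems, in order to bound border rank from below. For the $n\times n\times n$ system with $n\leq4$, the variety $\sigma_n(X)$ already has the full polytope \cite{vdB}. We know of no published general bound better than the rank of a general state. That rank is at least $\dim\HH/(\dim X+1)$, which is exponential in $k$.

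We prove that rank $\dim X+1$ always suffices, and that this is nearly optimal for three or more particles with equally many levels. Moreover the states can be taken in the orbits of normal forms of exactly the kind listed in \cite{HLT}. These normal forms, which we call simplex states, are defined in Section \ref{tools}. Section \ref{main} contains the Carath\'eodory theorem (Theorem \ref{cara}) and the matching bounds for distinguishable particles (Theorem \ref{rank}) and for fermions (Theorem \ref{fermions}). The first is proved by induction over Levi subgroups, adding one weight vector at each step. The lower bounds come from spectra which force the shape of the state. In Section \ref{back} we return to covariants and to the stratification of the Hilbert space. In Section \ref{algo} we give certificates of polynomial size for the marginal problem with arbitrarily many particles. The certificates of \cite{BCMW} have size polynomial in $\dim\HH$.

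\subsection*{Notations}

Let $K$ be a compact connected Lie group, $G$ its complexification, and $V\neq0$ a finite dimensional unitary representation. Fix a maximal torus $T\subset K$. Put $\gp=i\gk$ and $\ga=i\mathfrak t$, so that $\gp$ acts by Hermitian operators. We fix a $K$-invariant scalar product $(\,,)$ on $\gp$ and use it to regard weights as points of $\ga$. The moment map $\mu:\PP(V)\to\gp$ is the $K$-equivariant map defined by
\[(\mu(x),\xi)=\langle x,\xi x\rangle\qquad(\|x\|=1,\ \xi\in\gp).\]
We use the same letter for a nonzero vector and its line.

Let $C\subset\ga$ be the closed positive Weyl chamber. Its interior points are called regular. Let $N^-\subset G$ be the unipotent subgroup of the negative roots, and $\gn^-$ its Lie algebra. For a closed $G$-stable set $Y\subset\PP(V)$ put $\Delta(Y)=\mu(Y)\cap C$, and write $\Delta=\Delta(\PP(V))$. For $H\subset\ga$, we denote by $V_H$ the sum of the weight spaces whose weights lie in $H$. Finally $\BB$ is a fixed basis of weight vectors, and $d(V)$ is the dimension of the affine span of the weights.

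For $V=\HH$ we take $K=\prod U(n_i)$, the trace form on $\gp$, and the standard basis. Then $\mu(x)=(\rho_1,\dots,\rho_k)$, the chamber $C$ consists of tuples of nonincreasing vectors, and $d(\HH)=\dim X$.

\section{Moment polytopes and simplex states}\label{tools}

We say that the type $\nu$ occurs on $Y$ in degree $m$ if the degree $m$ part of the homogeneous coordinate ring of $Y$ contains the dual of the irreducible module of highest weight $\nu$. In classical language, some concomitant of this type and degree does not vanish on $Y$. We use the following theorem of Mumford and Brion \cite{Ness,Brion}.

\begin{theorem}\label{mumford}
Let $Y\subset\PP(V)$ be an irreducible $G$-stable subvariety. Then $\Delta(Y)$ is a rational convex polytope. Its rational points are the points $\nu/m$ such that $\nu$ occurs on $Y$ in degree $m\geq1$.
\end{theorem}

It yields a well known criterion for inequalities on $\Delta$ (see \cite{Franz,Res,VW}).

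\begin{lemma}\label{dense}
If $N^-\cdot V_H$ is Zariski dense in $V$, then $\Delta$ lies in the convex hull of the weights of $V_H$.
\end{lemma}

\begin{proof}
Let $\nu$ occur on $\PP(V)$ in degree $m$. A lowest weight vector of the corresponding module is a nonzero $N^-$-invariant polynomial of degree $m$ and weight $-\nu$. By density it does not vanish on $V_H$. Hence $\nu$ is a sum of $m$ weights of $V_H$, and Theorem \ref{mumford} concludes.
\end{proof}

\begin{defi}
A nonempty subset $S\subset\BB$ is \emph{simplicial} if the weights of its elements are distinct and affinely independent. The vector $\psi_S=\sum_{e\in S}e$ is then called a \emph{simplex state}.
\end{defi}

There are finitely many simplex states, and each has at most $d(V)+1$ terms. The coefficients play no role:
\begin{equation}\label{coef}
\Big[\sum_{e\in S}c_e\,e\Big]\in G\cdot[\psi_S]\qquad\text{whenever all } c_e\neq0 .
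\end{equation}
Indeed the characters by which $\CC^*\times T_\CC$ acts on the vectors $e\in S$ are linearly independent, so they define a surjection onto $(\CC^*)^S$.

\begin{ex}
The GHZ and W states are simplex states. So are all the representatives in the classification tables of \cite{HLT}, for instance $|000\rangle+|011\rangle+|022\rangle+|101\rangle+|112\rangle$.
\end{ex}

For $\beta\in\ga$, let $K_\beta$ be the centralizer of $\beta$ in $K$. It is connected and contains $T$. Its complexification $G_\beta$ preserves each eigenspace $V_z=\ker(\beta-z)$, and $V_z$ is spanned by a subset of $\BB$.

\begin{lemma}\label{levi}
Let $V_z\neq0$. On $\PP(V_z)$ the moment maps of $K$ and of $K_\beta$ coincide. If $\beta$ does not act on $V$ as a scalar, then $d(V_z)<d(V)$.
\end{lemma}

\begin{proof}
A point $x\in\PP(V_z)$ is fixed by $\exp(it\beta)$, so $\mu(x)$ commutes with $\beta$. It is therefore equal to its orthogonal projection on $i\gk_\beta$, which is the moment map of $K_\beta$. The weights of $V_z$ lie in the hyperplane $(\beta,\cdot)=z$. If $\beta$ is not scalar, some weight of $V$ lies outside this hyperplane.
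\end{proof}

We also need the variance formula. For a unit vector $x$ and $\xi\in\gp$,
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}\big(\mu(e^{t\xi}x),\xi\big)=2\big(\|\xi x\|^2-\langle x,\xi x\rangle^2\big).
\end{equation}
The right hand side is positive unless $x$ is an eigenvector of $\xi$.

\section{Realization of the marginals by states of small rank}\label{main}

\begin{theorem}\label{cara}
For every $x\in\PP(V)$ there are a simplex state $\psi_S$ and an element $g\in G$ such that
\[\mu(g\,\psi_S)=\mu(x).\]
\end{theorem}

Let $r(n_1,\dots,n_k)$ be the least integer $r$ such that every state of $\HH$ has the same marginals as some state of rank at most $r$.

\begin{theorem}\label{rank}
\begin{enumerate}
\item[a)] In every format, $r(n_1,\dots,n_k)\leq\dim X+1$.
\item[b)] Let $k\geq3$ and $n_1=\dots=n_k=n\geq2$. Let $m$ be the largest integer with $m^2+m\leq n$. Then
\[r(n,\dots,n)\geq 3m^2+(k-3)\min(n-1,m^3).\]
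\end{enumerate}
In particular $k\leq r(2,\dots,2)\leq k+1$, and for $n\geq12$
\[k(n-1)+1-9\sqrt n\ \leq\ r(n,\dots,n)\ \leq\ k(n-1)+1 .\]
\end{theorem}

\begin{theorem}\label{fermions}
Every state of $\bigwedge^N\CC^n$ has the same one-body density matrix as a superposition of at most $n$ Slater determinants, not necessarily orthogonal. For $N=3$ and every $n\geq3$, some one-body density matrices require at least $n-3\sqrt n$ determinants.
\end{theorem}

\begin{rem}
For a torus, Theorem \ref{cara} is Carath\'eodory's theorem. The number $d(V)+1$ cannot be lowered in general, even for simple groups. For $SL_n$ acting on $n\times n$ matrices by left multiplication we have $d(V)=n-1$, and the value $\mu=0$ requires an invertible matrix.
\end{rem}

\begin{rem}
Sums of weight vectors are classically used when no two of the weights differ by a root, because $\mu$ is then diagonal on their span \cite{Wil,Franz}. Simplex states need not have this property, and $g$ need not be diagonal. The proof below combines two known ideas. The first is the second order analysis of $\|\mu\|^2$ due to Kirwan and Ness \cite{Kir,Ness}. The second is the exchange step of Wolfe's nearest point algorithm for polytopes \cite{Wolfe}, which here becomes a passage to a Levi subgroup.
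\end{rem}

\begin{rem}
The spectra used for the lower bounds saturate inequalities modelled on known ones. For qubits we recover the polygon inequality of \cite{HSS}. For three fermions we use the inequality $\lambda_1+\lambda_2+\lambda_4+\lambda_7+\dots\leq2$ of \cite{AK}, which we reprove with its equality case. The rank is then bounded by the classical substitution method (see \cite{AFT}).
\end{rem}

\subsection*{Proof of Theorem \ref{cara}}

We argue by induction on $d(V)$, for all groups at once. If $d(V)=0$, every element of $\gp$ acts as a scalar, so $\mu$ is constant and any $S$ with one element will do. In general, the induction hypothesis and Lemma \ref{levi} give the following replacement property.

\medskip\noindent
(R) \emph{Let $\beta\in\ga$ act on $V$ non-scalarly, and let $x\in\PP(V_z)$. Then $\mu(x)=\mu(g\psi_S)$ for some $g\in G_\beta$ and some simplicial $S\subset\BB\cap V_z$.}

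\medskip\noindent
Let $Z\subset\PP(V)$ be the union of the closures of the orbits of all simplex states. It is compact and $G$-stable.

\begin{prop}\label{sep}
Let $\lambda\in C$ be regular, and suppose that $\delta=\dist(\lambda,\mu(Z))$ is positive. Then there is a closed half-space $H\subset\ga$ such that $\dist(\lambda,H)=\delta$ and $N^-\cdot V_H$ is dense in $V$.
\end{prop}

\begin{proof}
\emph{The nearest point.} Choose a unit vector $x\in Z$ minimizing $\|\mu(x)-\lambda\|^2$ on $Z$, and put $\beta=\mu(x)-\lambda$. Differentiating along $K\cdot x$ gives $(\lambda,[\kappa,\mu(x)])=0$ for all $\kappa\in\gk$. So $\mu(x)$ commutes with $\lambda$. As $\lambda$ is regular, $\mu(x)$ and $\beta$ belong to $\ga$. Differentiating along $e^{t\beta}x$ and using (\ref{var}), we see that $x$ is an eigenvector of $\beta$. Its eigenvalue is $z=(\beta,\mu(x))$. Put
\[H=\{\nu\in\ga:(\beta,\nu)\geq z\}.\]
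Since $(\beta,\lambda)=z-\|\beta\|^2$, we have $\dist(\lambda,H)=\|\beta\|=\delta$. If $\beta$ acts as a scalar, then $V_H=V$ and we are done.

\emph{The exchange.} Otherwise, by (R), we may replace $x$ by a unit vector proportional to $g\psi_S$, with $g\in G_\beta$ and $S\subset\BB\cap V_z$. This changes neither $\mu(x)$ nor $\beta$, so $x$ is still a minimizer in $Z$. Fix $c>0$ and let $e\in\BB\cap V_{z-c}$. The weight of $e$ is off the hyperplane $(\beta,\cdot)=z$, which contains the weights of $S$. Hence $S\cup\{e\}$ is simplicial, and (\ref{coef}) gives
\begin{equation}\label{line}
[x+t\,ge]\in Z\qquad\text{for all } t\in\CC .
\end{equation}
The vectors $ge$ obtained in this way form a basis of $V_{z-c}$.

Let $\gn_c$ be the sum of the root spaces $\gG_\alpha$ with $\alpha$ negative and $\alpha(\beta)=-c$. Then $\gn_cx\subset V_{z-c}$, and we claim that
\begin{equation}\label{onto}
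\gn_cx=V_{z-c}.
\end{equation}
Suppose not. Then one of the vectors $ge$ can be written $ge=\xi x+u$, with $\xi\in\gn_c$ and with $u\in V_{z-c}$ nonzero and orthogonal to $\gn_cx$. By (\ref{line}), the curve
\[y(t)=e^{-t\xi}(x+t\,ge)=x+tu+O(t^2),\qquad t\text{ real},\]
lies in $Z$. We use it to contradict the minimality of $x$.

\emph{The descent.} Since $(\beta-z)x=0$ and $\beta$ is Hermitian,
\begin{equation}\label{second}
(\beta,\mu(y(t)))=z-c\|u\|^2t^2+O(t^3).
\end{equation}
Since $u\perp x$, we also have $\mu(y(t))=\mu(x)+tw+O(t^2)$, where $w\in\gp$ is defined by
\[(w,\eta)=2\,\mathrm{Re}\,\langle u,\eta x\rangle\qquad(\eta\in\gp).\]
Use the orthogonal decomposition $\gp=\ga\oplus\bigoplus_{\alpha>0}\gp_\alpha$. Here $\gp_\alpha$ consists of the elements $E+E^*$ with $E\in\gG_\alpha$, and $E^*\in\gG_{-\alpha}$ is the adjoint of $E$. For $\eta\in\ga$ we have $\eta x\in V_z$, so $w$ has no component in $\ga$. Let $\alpha>0$ and $E\in\gG_\alpha$.
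\begin{itemize}
\item The vector $E^*x$ lies in $V_{z-\alpha(\beta)}$, so it is orthogonal to $u$ if $\alpha(\beta)\neq c$. If $\alpha(\beta)=c$, then $E^*\in\gn_c$, and $E^*x$ is orthogonal to $u$ by the choice of $u$.
\item The vector $Ex$ lies in $V_{z+\alpha(\beta)}$, so it is orthogonal to $u$ unless $\alpha(\beta)=-c$.
\end{itemize}
Therefore $w=\sum w_\alpha$ with $w_\alpha=E_\alpha+E_\alpha^*\in\gp_\alpha$, where the sum runs over the \emph{positive} roots with $\alpha(\beta)=-c$. All these roots satisfy $\alpha(\lambda)>0$. Put
\[\kappa=-\sum_\alpha\frac{E_\alpha-E_\alpha^*}{\alpha(\lambda)}\in\gk,\qquad\text{so that}\qquad[\kappa,\lambda]=w,\quad[\kappa,\beta]=-c\sum_\alpha\frac{w_\alpha}{\alpha(\lambda)} .\]
Let $\lambda(t)=\Ad(e^{t\kappa})\lambda=\lambda+tw+\frac{t^2}2[\kappa,w]+O(t^3)$. We have $(\beta,w)=0$ and $(\beta,[\kappa,w])=-([\kappa,\beta],w)$, whence
\begin{equation}\label{third}
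(\beta,\lambda(t))=(\beta,\lambda)+\frac{c\,t^2}{2}\sum_\alpha\frac{\|w_\alpha\|^2}{\alpha(\lambda)}+O(t^3).
\end{equation}
The first order terms of $\mu(y(t))$ and $\lambda(t)$ agree, so $\mu(y(t))-\lambda(t)=\beta+O(t^2)$. With (\ref{second}) and (\ref{third}) this gives
\begin{align*}
\|\mu(e^{-t\kappa}y(t))-\lambda\|^2&=\|\mu(y(t))-\lambda(t)\|^2\\
&=\|\beta\|^2-c\,t^2\Big(2\|u\|^2+\sum_\alpha\frac{\|w_\alpha\|^2}{\alpha(\lambda)}\Big)+O(t^3).
\end{align*}
This is less than $\|\beta\|^2$ for small $t\neq0$, although $e^{-t\kappa}y(t)\in Z$. The contradiction proves (\ref{onto}).

Summing (\ref{onto}) over all $c>0$, we get $\gn^-x+V_H=V$. So the action map $N^-\times V_H\to V$ has surjective differential at $(1,x)$, and its image is dense.
\end{proof}

Let $\nu\in\Delta$. For every regular $\lambda\in C$ we have
\[\dist(\lambda,\mu(Z))\leq\|\lambda-\nu\| .\]
Indeed, if the left hand side is positive, it equals $\dist(\lambda,H)$ for the half-space of Proposition \ref{sep}, and $\nu\in H$ by Lemma \ref{dense}. Letting $\lambda$ tend to $\nu$, we obtain $\nu\in\mu(Z)$. By $K$-equivariance,
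\begin{equation}\label{closure}
\mu(Z)=\mu(\PP(V)).
\end{equation}

It remains to pass from orbit closures to orbits. By (\ref{closure}) we may assume that the point $x$ of the theorem lies in the closure of an orbit $G\cdot[\psi_S]$. Let $\gp_0\subset\gp$ be the subspace acting by scalars, and $\gp_1$ its orthogonal complement. The component of $\mu$ in $\gp_0$ is constant.

Suppose first that $x$ is an eigenvector of a nonzero $\xi\in\gp_1$. Choose $h\in K$ with $\Ad(h)\xi\in\ga$. Property (R) gives $\mu(hx)=\mu(g\psi_{S'})$ for some simplex state $\psi_{S'}$. Hence $\mu(x)=\mu(h^{-1}g\psi_{S'})$.

Suppose next that there is no such $\xi$. For $\xi\in\gp_1$ and $y\in\PP(V)$, let $\Phi(\xi,y)$ be the component of $\mu(e^\xi y)$ in $\gp_1$. By (\ref{var}), the derivative of $\Phi$ with respect to $\xi$ at $(0,x)$ is an injective endomorphism of $\gp_1$, hence invertible. By the implicit function theorem, for every $y$ near $x$ there is a $\xi$ with $\mu(e^\xi y)=\mu(x)$. Taking $y$ in $G\cdot[\psi_S]$ completes the induction. \qed

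\subsection*{Proofs of Theorem \ref{rank} and Theorem \ref{fermions}}

The upper bounds follow from Theorem \ref{cara}. In $\HH$, the vector $g\psi_S$ is a sum of at most $\dim X+1$ separable states. In $\bigwedge^N\CC^n$, with $K=U(n)$, the moment map is the one-body density matrix, and $d(V)\leq n-1$. The basis vectors and their images under $g$ are Slater determinants, so $g\psi_S$ is a sum of at most $n$ of them.

We now prove Theorem \ref{rank} b). Put $b=\min(n-1,m^3)$, $R=3m^2+(k-3)b$ and $t=1/R$.

\emph{The spectra.} In each of the first three factors choose $m$ \emph{inner} vectors and $m^2$ \emph{outer} vectors, all orthonormal. In each factor $l\geq4$ choose one inner vector and $b$ outer vectors, all orthonormal. For $i\leq3$, denote the $j$-th inner vector of factor $i$ by $(i,j)$ and give it the date $\tau(i,j)=3(j-1)+i$.

We define a state $\psi_0$ with $R$ terms. Each term is a product of one outer vector and $k-1$ inner vectors, and each outer vector is used exactly once.
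\begin{itemize}
\item Let $\{i,i',i''\}=\{1,2,3\}$. The $m^2$ outer vectors of factor $i$ are matched with the pairs of inner vectors $(i',j')$, $(i'',j'')$. The corresponding term has squared amplitude $t^{\max(\tau(i',j'),\tau(i'',j''))}$.
\item Let $l\geq4$. The $b$ outer vectors of factor $l$ are matched with $b$ distinct triples of inner vectors of the first three factors. The corresponding terms have squared amplitude $t^{3m}$.
\end{itemize}
Two different terms differ in at least two factors, so the marginals of $\psi_0$ are diagonal. Before normalization, the eigenvalue of a basis vector is the sum of the squared amplitudes of the terms containing it. In particular the marginals have rank $m+m^2$ for $i\leq3$, and rank $1+b$ for $l\geq4$.

Let $p_{ij}$ be the eigenvalue of $(i,j)$. Every term containing $(i,j)$ has squared amplitude at most $t^{\tau(i,j)}$, so $p_{ij}\leq t^{\tau(i,j)-1}$. The following eigenvalues of factor $i$ are at least $t^{\tau(i,j)-1}$.
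\begin{itemize}
\item Those of the outer vectors matched with two inner vectors dated before $\tau(i,j)$. Their number is $c_{ij}=j^{i-1}(j-1)^{3-i}$.
\item The $p_{ij'}$ with $j'<j$. To see this, take a term of the first kind containing $(i,j')$ and $(i',1)$, and note that $\tau(i',1)\leq3<\tau(i,j)$.
\end{itemize}
So at least $s_{ij}=j+c_{ij}$ eigenvalues of factor $i$ are $\geq p_{ij}$. Now normalize $\psi_0$, and let $\lambda^{(i)}_1\geq\lambda^{(i)}_2\geq\cdots$ be its spectra. The eigenvalues of all the inner vectors add up to $k-1$, because each term has $k-1$ inner factors. Therefore
\begin{equation}\label{pin}
\sum_{i=1}^3\sum_{j=1}^m\lambda^{(i)}_{s_{ij}}+\sum_{l\geq4}\lambda^{(l)}_1\ \geq\ k-1 .
\end{equation}

\emph{The shape of the state.} Let $\psi$ be any unit vector with these spectra. For $l\geq4$, let $u_l$ be a unit eigenvector of $\rho_l$ for its largest eigenvalue. Then, in increasing order of dates, choose unit vectors $u_{ij}$ in factor $i\leq3$ as follows. We take $u_{ij}$ in the span of the first $s_{ij}$ eigenvectors of $\rho_i$, and impose two conditions:
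\begin{itemize}
\item $u_{ij}$ is orthogonal to $u_{ij'}$ for $j'<j$;
\item $\psi$ is orthogonal to the products of $u_{ij}$ with $u_4,\dots,u_k$ and with any of the $c_{ij}$ pairs of vectors already chosen in the other two factors.
\end{itemize}
These are $s_{ij}-1$ linear conditions, so the choice is possible.

Let $U_i$ be the span of the vectors chosen in factor $i$, and let $P_i$ be the orthogonal projector on $U_i$, acting on that factor of $\HH$. By construction $\psi$ is orthogonal to $U_1\otimes\dots\otimes U_k$. This subspace is the eigenspace of $\sum P_i$ for the eigenvalue $k$, and the next eigenvalue is $k-1$. On the other hand $\langle u_{ij},\rho_iu_{ij}\rangle\geq\lambda^{(i)}_{s_{ij}}$, so (\ref{pin}) gives $\langle\psi,\sum P_i\psi\rangle\geq k-1$. Hence $\psi$ is an eigenvector of $\sum P_i$ for the eigenvalue $k-1$:
\[\psi=\psi_1+\dots+\psi_k,\qquad\psi_i\in U_1\otimes\dots\otimes U_i^\perp\otimes\dots\otimes U_k .\]
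Let $b_i$ be the rank of $\psi_i$ as a matrix between factor $i$ and the other factors. Then $b_i\geq\mathrm{rank}\,\rho_i-\dim U_i$, and therefore $\sum b_i\geq R$.

\emph{The rank.} Write $\psi$ as a sum of $r$ separable states. The components in $U_1^\perp$ of their first factors span a space of dimension at least $b_1$. Choose $b_1$ summands for which these components are independent. There is a linear projection $\CC^n\to U_1$ which is the identity on $U_1$ and kills the first factors of these summands. Applying it removes $b_1$ summands, sends $\psi_1$ into $U_1\otimes\dots\otimes U_k$, and leaves $\psi_2,\dots,\psi_k$ unchanged. We can thus repeat the argument in the factors $2,\dots,k$, and we find $r\geq\sum b_i\geq R$. This proves b).

For $n=2$ we have $m=b=1$ and $R=k$. For $n\geq12$ we have $m\geq3$ and $n-1\leq m^2+3m\leq m^3$, so $b=n-1$. Then
\[k(n-1)+1-R=3(n-1-m^2)+1\leq9m+1\leq9\sqrt n .\]
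Theorem \ref{rank} is proved.

For three fermions, let $m\geq2$ be the largest integer with $m+\binom m2\leq n$. Put $R=\binom m2$ and $t=1/R$. Then $n-R\leq2m\leq3\sqrt n$. With orthonormal vectors $e_j$ and $f_{ij}$, set
\[\psi_0=\sum_{1\leq i<j\leq m}t^{j/2}\,e_i\wedge e_j\wedge f_{ij}.\]
Two terms share at most one orbital, so the density matrix is diagonal, of rank $m+R$. Before normalization, the eigenvalues $p_j$ of the $e_j$ satisfy $p_1=p_2$ and $p_j\leq t^{j-1}$. For $j\geq3$, the eigenvalues of $e_1,\dots,e_{j-1}$ and of the $f_{ii'}$ with $i'<j$ are at least $t^{j-1}$. So at least $s_j=j+\binom{j-1}2$ eigenvalues are $\geq p_j$. Each term contains two of the $e_j$, so the normalized spectrum satisfies $\sum_{j\leq m}\lambda_{s_j}\geq2$.

Let $\psi$ be any state with this spectrum. Choose orthonormal vectors $u_1,\dots,u_m$ successively, with $u_j$ in the span of the first $s_j$ eigenvectors and $\psi\perp u_i\wedge u_{i'}\wedge u_j$ for $i<i'<j$. Again these are $s_j-1$ linear conditions. Let $U$ be their span. Then $\psi\perp\bigwedge^3U$, while the mean number of particles in $U$ is at least $2$. Hence $\psi\in\bigwedge^2U\wedge U^\perp$. Its image in $\bigwedge^2U\otimes(\CC^n/U)$ is a matrix of rank at least $R$, because the density matrix has rank $m+R$.

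Write $\psi$ as a sum of Slater determinants. As long as this matrix is nonzero, one of the determinants has a factor $v\notin U$. Pass to the quotient by $\CC v$, in which $U$ still embeds. This kills that determinant and lowers the rank of the matrix by at most one. So there are at least $R$ determinants. \qed

\section{Back to covariants and to the stratification of the Hilbert space}\label{back}

We recall the stratification of Kirwan and Ness \cite{Kir,Ness}, which was applied to entanglement in \cite{SOK}. A point $x$ is critical for $\|\mu\|^2$ exactly when it is an eigenvector of $\mu(x)$. The space $\PP(V)$ is the disjoint union of finitely many $G$-stable strata, indexed by the values $\gamma\in C$ of $\mu$ at critical points. The stratum of $\gamma$ contains all the critical points with $\mu(x)=\gamma$. For $V=\HH$ these strata group the SLOCC classes into finitely many families.

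\begin{theorem}\label{strata}
\begin{enumerate}
\item[a)] Every Kirwan--Ness stratum contains a simplex state whose orbit passes through a critical point.
\item[b)] If the type $\nu$ occurs on $\PP(V)$ in degree $m$, then for some $q\geq1$ the type $q\nu$ occurs in degree $qm$ on the orbit closure of a simplex state.
\item[c)] For $V=\HH$ and $r\geq\dim X+1$, we have $\Delta(\sigma_r(X))=\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $x$ be critical, with $\mu(x)=\gamma\in C$, and let $V_z$ be the eigenspace of $\gamma$ containing $x$. Apply Theorem \ref{cara} to $K_\gamma$ acting on $V_z$. By Lemma \ref{levi} we obtain $x'=g\psi_S\in V_z$ with $\mu(x')=\gamma$. Thus $x'$ is critical and lies in the stratum of $\gamma$, and so does $\psi_S$.

b) By Theorems \ref{mumford} and \ref{cara}, the rational point $\nu/m$ lies in the polytope of the orbit closure $Y$ of a simplex state. So $\nu/m=\nu'/q$, where $\nu'$ occurs on $Y$ in degree $q$. The $m$-th power of a lowest weight vector of the corresponding module shows that $m\nu'=q\nu$ occurs on $Y$ in degree $qm$.

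c) This follows from Theorem \ref{rank} a).
\end{proof}

\begin{rem}
Part a) extends the normal forms of \cite{HLT} from the classes of small formats to the families of every format. For example, whenever states with maximally mixed marginals exist, one of them is SLOCC equivalent to a sum of at most $\dim X+1$ basis states.
\end{rem}

\begin{rem}
By part c), the comparison of polytopes proposed in \cite{BI} cannot show that an $n\times n\times n$ tensor has border rank greater than $3n-2$. Explicit tensors of border rank at least $3n-o(n)$ are known \cite{Lov}.
\end{rem}

\section{Algorithms}\label{algo}

The one-body marginal problem is the following. The input consists of $k$ nonincreasing rational probability vectors $\lambda^{(i)}$ of lengths $n_i$, written in binary. The question is whether $\lambda=(\lambda^{(1)},\dots,\lambda^{(k)})$ belongs to $\Delta$. For fixed $k$ the problem is in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{BCMW}. We follow the scheme of that paper. The new difficulty is that a general state now has exponentially many coordinates.

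\begin{theorem}\label{np}
The one-body marginal problem, with $k$ and $n_1,\dots,n_k$ part of the input, is in $\mathrm{NP}\cap\mathrm{coNP}$.
\end{theorem}

Put $D=\sum n_i$, so that $\ga=\mathbb R^D$ and the weights are vectors of zeros and ones. Let $q$ be the product of the denominators in the input, and put $\varepsilon=1/(q\,D\,D!)$.

\begin{lemma}\label{gap}
If $\lambda\notin\Delta$, there is a half-space $H=\{(\beta,\cdot)\geq z\}$ such that $\lambda\notin H$ and $N^-\cdot\HH_H$ is dense, with $\beta\in\ZZ^D$, $|\beta_j|\leq D!$ and $z\in\ZZ$, $|z|\leq D\,D!$. Moreover $\dist(\lambda,\Delta)\geq\varepsilon$.
\end{lemma}

\begin{proof}
The distance $\delta$ from $\lambda$ to $\mu(\PP(\HH))=\mu(Z)$ is positive. Apply Proposition \ref{sep} to a regular point of $C$ within $\delta/3$ of $\lambda$. We get a half-space $H_0$ which does not contain $\lambda$, with $N^-\cdot\HH_{H_0}$ dense. The convex hull of the weights in $H_0$ is a polytope with vertices in $\{0,1\}^D$. By Cramer's rule it is defined by integer inequalities with the stated bounds. One of them fails at $\lambda$, and we take it for $H$. Then $\HH_H\supset\HH_{H_0}$, which gives the density. By Lemma \ref{dense} we have $\Delta\subset H$. Finally $(\beta,\lambda)\leq z-1/q$ and $\|\beta\|\leq D\,D!$, which gives the bound on the distance.
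\end{proof}

\subsection{Certificates of compatibility}

Let $\lambda\in\Delta$. By Theorem \ref{rank} there is a unit vector $\psi$ of rank at most $D$ with $\rho_i=\diag\lambda^{(i)}$ for all $i$. Its decomposition into separable states may be badly conditioned, so we rewrite it as a matrix product state, as in \cite{Vid}.

Let $E_i\subset\CC^{n_{i+1}}\otimes\dots\otimes\CC^{n_k}$ be the span of the contractions of $\psi$ over the first $i$ factors. Then $E_0=\CC\psi$, $E_k=\CC$, $\dim E_i\leq D$ and $E_{i-1}\subset\CC^{n_i}\otimes E_i$. In orthonormal bases these inclusions are isometries $W_1,\dots,W_k$, and $\psi$ is obtained by applying them in turn to $1\in\CC\simeq E_0$.

The certificate consists of matrices $W_i'$ whose entries have dyadic real and imaginary parts, with $\|W_i'-W_i\|\leq\eta=\varepsilon/(10k^2)$ in operator norm. It has polynomial size. The resulting vector $\psi'$ satisfies $\|\psi'-\psi\|\leq(1+\eta)^k-1\leq2k\eta$. After normalization, its marginals $\rho_i'$ are therefore within $8k\eta$ of the $\rho_i$ in trace norm. Hence, for the Hilbert--Schmidt norm,
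\begin{equation}\label{test}
\sum_i\|\rho_i'-\diag\lambda^{(i)}\|^2<\varepsilon^2 .
\end{equation}

The verifier computes $\|\psi'\|^2$ and the $\rho_i'$ exactly, by multiplying $k$ transfer matrices of size at most $D^2$. It checks that $\psi'\neq0$ and that (\ref{test}) holds. For any certificate passing this test, the Hoffman--Wielandt inequality gives $\dist(\lambda,\Delta)<\varepsilon$. So $\lambda\in\Delta$ by Lemma \ref{gap}.

\subsection{Certificates of incompatibility}

Let $\lambda\notin\Delta$ and take $H$ as in Lemma \ref{gap}. Let $L$ be the set of basis states whose weights are not in $H$. The map $N^-\times\HH_H\to\HH$ is dominant and $N^-$-equivariant, so its differential is surjective at some point $(1,x)$. This says that the linear map
\begin{equation}\label{matrix}
\gn^-\longrightarrow\HH/\HH_H\simeq\CC^L,\qquad\xi\longmapsto\xi x,
\end{equation}
is onto. In particular $|L|\leq D^2$.

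In the basis of elementary matrices of $\gn^-$, the matrix of (\ref{matrix}) involves only the coordinates of $x$ at basis states differing from an element of $L$ in one factor. There are at most $D^3$ of these. Some maximal minor is a nonzero polynomial of degree at most $D^2$ in them. So we may take these coordinates in $\{0,\dots,D^2\}$ and all the others equal to zero. The certificate is $(\beta,z,x)$.

The verifier first lists $L$. It orders the levels of each factor by increasing value of $\beta$. The set $L$ is stable under lowering any level in this order. It can thus be explored from the lowest basis state by raising one level at a time, and the verifier rejects if it finds more than $D^2$ elements. It then checks that $\lambda\notin H$, that $x\in\HH_H$, and that (\ref{matrix}) is onto. If these tests succeed, then $N^-\cdot\HH_H$ is dense, and $\lambda\notin\Delta$ by Lemma \ref{dense}. Theorem \ref{np} is proved. \qed

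\section{Conclusion}

The secant stratification of $\PP(\HH)$ has exponentially many levels as the number of particles grows. We have shown that the marginals, the Kirwan--Ness families and, up to multiples, the types of covariants are all realized within the first $\dim X+1$ levels. They are realized on orbits with normal forms as simple as those of the small formats of \cite{HLT}. For the marginals this bound on the rank is optimal up to $O(\sqrt n)$, for $k\geq3$ particles with $n\geq12$ levels.

Three questions remain. The lower bound of Theorem \ref{rank} concerns rank and not border rank, so it does not determine the least $r$ with $\Delta(\sigma_r(X))=\Delta$. We do not know whether the multiple $q$ in Theorem \ref{strata} b) can be removed by allowing a number of terms linear in $\dim X$. Finally, an analogue of Theorem \ref{np} for fermions would follow the same lines if one had a well conditioned description of superpositions of $n$ Slater determinants.

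\end{document}
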